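\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}

\title{Finite quotients do not detect complex structures on surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We construct surface bundles over surfaces whose fundamental groups have the same profinite completions as those of Kodaira fibrations, but are not virtually K\"ahler. Thus the profinite homotopy type of a closed aspherical $4$-manifold does not determine whether it has a complex structure.
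\end{abstract}

\section{Introduction}

The finite unramified covers of a complex projective manifold $X$ are again projective, and they are classified by the profinite completion $\widehat{\pi_1X}$ of its fundamental group. One may ask whether these covers already reveal that $X$ is algebraic. In real dimension $2$ they do: a closed surface with the same first homology as a projective curve is homeomorphic to that curve.

In real dimension $4$ the first class to consider is that of {\sl surface bundles}. By this we mean oriented fibre bundles whose fibre and base are closed oriented surfaces of genus at least $2$. They are aspherical, and their fundamental groups are residually finite and good in the sense of Serre~\cite[\S I.2.6]{Ser}: profinite completion does not change their cohomology with finite coefficients. Hence two surface bundles with isomorphic completed fundamental groups have the same profinite homotopy type. There is then a bijection between their finite covers which preserves
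\begin{itemize}
\item the degree and the group of covering transformations,
\item the cohomology ring with coefficients in $\Z/n$, for every $n\ge1$, and
\item the Betti numbers and the Euler characteristic.
\end{itemize}
Some surface bundles are {\sl Kodaira fibrations}, that is, projective surfaces with a holomorphic submersion onto a curve whose fibres are not all isomorphic~\cite{Kod,Ati}. Others have no complex structure, for instance because their first Betti number is odd~\cite{Bay}. The problem we consider is whether finite quotients can always tell these two kinds apart.

This is a case of a question of Arapura and Libgober, recorded in~\cite{DHZ}: does the profinite completion of a residually finite group determine whether it is a {\sl K\"ahler group}, the fundamental group of a compact K\"ahler manifold? Hughes, Llosa Isenrich, Py, Stover and Vidussi~\cite{HLPSV} have shown that some groups, including products of surface groups, are determined by their completions among residually finite K\"ahler groups. Recently Du, Hao and Zhu~\cite{DHZ} answered the general question negatively, using arithmetic lattices of higher rank. Their isomorphisms come from the congruence subgroup property, and lattices with that property are not good~\cite{GJZ}. Their method therefore leaves the question open for good groups, where the completion retains the cohomology of every finite cover, and in particular for surface bundles. We settle these cases here.

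Our obstruction to being K\"ahler depends on the following theorem of Daskalopoulos and Mese~\cite{DM}, which completes an approach of Jost and Yau~\cite{JY}. We write $\Mod(\Sigma)$ and $\T(\Sigma)$ for the mapping class group and the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus at least $2$, possibly with marked points.

\begin{proposition}\label{prop:DM}
Let $M$ be a compact K\"ahler manifold, and let $\pi_1M\to\Mod(\Sigma)$ be a homomorphism whose image contains two independent pseudo-Anosov elements. Then there is a smooth equivariant map $\widetilde M\to\T(\Sigma)$ which is harmonic for the Weil--Petersson metric. If its real rank is at least $3$ at some point, then it is holomorphic or antiholomorphic. \hfill$\square$
\end{proposition}

(In~\cite{DM} the map takes its values in a single stratum of the Weil--Petersson completion. A pseudo-Anosov element preserves no stratum other than $\T(\Sigma)$.)

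We start with a Kodaira fibration whose monodromy group $G$ contains a product of two free groups. This gives $G$ a finitely generated subgroup $H$ of infinite index which maps onto every finite quotient of $G$. We arrange for $H$ to carry the homology class of the base curve, and this allows us to replace $G$ with $H$ without changing the finite quotients of the bundle. On the other hand, we show that $H$ cannot be the monodromy group of a holomorphic family. The general statement is Theorem~\ref{thm:main} in \S7, and the following is a special case.

\begin{theorem}\label{thm:special}
For every sufficiently large $h$ there are surface bundles $X$ and $Y$, with fibre genus $10$, base genus $h$ and equal signatures, such that $X$ is a Kodaira fibration, $\widehat{\pi_1X}\cong\widehat{\pi_1Y}$, and no subgroup of finite index in $\pi_1Y$ is a K\"ahler group. No finite cover of $Y$ is homotopy equivalent to a compact complex surface. \hfill$\square$
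\end{theorem}

By Thurston's construction~\cite{Thu}, the manifold $Y$ is symplectic. Its group $\pi_1Y$ satisfies every restriction on K\"ahler groups that can be expressed in terms of finite quotients.

In \S2 we give a criterion for two surface bundles to have the same finite quotients, and in \S3 we prove a restriction on holomorphic maps to a product of curves. The two bundles are constructed in \S4 and \S5, and their finite quotients are compared in \S6. In \S7 we show that the second is not K\"ahler, state the full result, and mention some remaining problems.

\section{Surface bundles and their monodromy}

Let
\[\Pi_h=\langle a_1,b_1,\ldots,a_h,b_h\mid [a_1,b_1]\cdots[a_h,b_h]=1\rangle\]
be the fundamental group of a closed oriented surface of genus $h$, and let $G$ be any group. Two homomorphisms $\rho,\rho':\Pi_h\to G$ are {\sl equivalent}, written $\rho\sim\rho'$, if they differ by an automorphism of $\Pi_h$ induced by an orientation-preserving homeomorphism. The image $[\rho]\in H_2(G,\Z)$ of the fundamental class depends only on the equivalence class of $\rho$.

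For $x_1,\ldots,x_n\in G$, let
\[\rho*(x_1,\ldots,x_n):\Pi_{h+n}\to G\]
be the homomorphism which agrees with $\rho$ on the first $2h$ generators, and sends $a_{h+i}$ to $x_i$ and $b_{h+i}$ to $1$. Geometrically, one thickens the surface, attaches $n$ $1$-handles on one side, extends $\rho$ over them, and restricts to the new boundary surface. When every $x_i=1$ we call this the {\sl stabilisation\/} of $\rho$ to genus $h+n$. Equivalent homomorphisms have equivalent stabilisations. The following facts are due to Livingston~\cite{Liv} and Zimmermann~\cite{Zim}; we include the short proof.

\begin{lemma}\label{lem:stable}
Let $\rho:\Pi_h\to G$ and $\rho':\Pi_{h'}\to G$ be epimorphisms.
\begin{enumerate}
\item Each $\rho*(x_1,\ldots,x_n)$ is equivalent to the stabilisation of $\rho$ to genus $h+n$.
\item If $[\rho]=[\rho']$, then the stabilisations of $\rho$ and $\rho'$ to any sufficiently large genus are equivalent.
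\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} (1) Sliding one foot of the $i$-th handle around a loop $\gamma$ in the original surface replaces $x_i$ with $\rho(\gamma)x_i$, and leaves $\rho$ and the other $x_j$ unchanged. Since $\rho$ is onto, we can make each $x_i$ trivial.

(2) The second oriented bordism group of $K(G,1)$ is $H_2(G,\Z)$. The two surfaces are therefore joined by a compact connected oriented $3$-manifold over which $\rho$ and $\rho'$ extend, up to conjugation. Decompose this cobordism into $1$-handles followed by $2$-handles. Seen from one end, the homomorphism on the middle surface has the form $\rho*(x_1,\ldots,x_n)$. Seen from the other, it is conjugate to one of the form $\rho'*(x'_1,\ldots,x'_{n'})$. Conjugate epimorphisms are equivalent, so the result follows from~(1). \hfill$\square$

\medskip

Let $S$ be a closed oriented surface of genus at least $2$. Each homomorphism $\Pi_h\to\Mod(S)$ is the monodromy of a bundle with fibre $S$.

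\begin{lemma}\label{lem:completion}
Let $\mu:G\to\Mod(S)$ and $\rho,\rho':\Pi_h\to G$ be homomorphisms, with $h\ge2$. Suppose that $\varepsilon\rho\sim\varepsilon\rho'$ for every epimorphism $\varepsilon$ from $G$ onto a finite group. Then the fundamental groups of the bundles with monodromies $\mu\rho$ and $\mu\rho'$ have isomorphic profinite completions.
\end{lemma}

\noindent{\sl Proof.} The group $\Aut\widehat\Pi_h$ is profinite, and hence compact. For each $\varepsilon$, the automorphisms $\alpha$ with $\widehat{\varepsilon\rho'}=\widehat{\varepsilon\rho}\circ\alpha$ form a non-empty closed subset. These subsets have the finite intersection property, so some $\alpha$ satisfies
\begin{equation}\label{eq:alpha}
\widehat{\rho'}=\widehat\rho\circ\alpha:\widehat\Pi_h\to\widehat G.
\end{equation}

Let $\Gamma$ be the fundamental group of the first bundle. Since $\pi_1S$ is finitely generated and its completion has trivial centre, the sequence
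\[1\to\widehat{\pi_1S}\to\widehat\Gamma\to\widehat\Pi_h\to1\]
is exact~\cite{And}. An extension with centreless kernel is determined by its outer action, so $\widehat\Gamma$ is the pull-back of $\Aut\widehat{\pi_1S}\to\Out\widehat{\pi_1S}$ along the composite
\[\widehat\Pi_h\xrightarrow{\ \widehat\rho\ }\widehat G\longrightarrow\Out\widehat{\pi_1S}.\]
Here the second arrow is induced by $\mu$, its target being profinite. The same description holds for the second bundle, so~(\ref{eq:alpha}) gives the required isomorphism. \hfill$\square$

\section{Double covers of an elliptic curve}

Let $C$ be a compact Riemann surface of genus at least $2$, let $\Pi=\pi_1C$, and let $f:C\to T$ be a continuous map of degree $2$ to an oriented $2$-torus. We define
\[K=\{(\gamma,\delta)\in\Pi\times\Pi\mid f_*\gamma=f_*\delta\ \text{in}\ H_1(T,\Z)\}.\]
This subgroup is normal, so it does not depend on base points, and it is closed in the profinite topology of $\Pi\times\Pi$. Kernels of this kind, with more factors, were studied in~\cite{DPS}.

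\begin{lemma}\label{lem:fibre}
Suppose that $T$ is an elliptic curve, and that $f_1,f_2:C\to T$ are holomorphic maps homotopic to $f$, with disjoint branch sets $R_1$ and $R_2$. Then the curve
\[Z=\{(x,y)\in C\times C\mid f_1(x)=f_2(y)\}\]
is smooth and connected, and the image of $\pi_1Z$ in $\Pi\times\Pi$ is $K$.
\end{lemma}

\noindent{\sl Proof.} Smoothness follows from $R_1\cap R_2=\emptyset$. Let $\Delta_1$, $\Delta_2$ and $\Delta$ be the orbifold fundamental groups of $T$ with cone points of order $2$ at $R_1$, $R_2$ and $R_1\cup R_2$ respectively. The kernel of $\Delta\to\Delta_2$ is normally generated by the involutions associated with $R_1$, so it maps onto the kernel of $\Delta_1\to\pi_1T$. Hence the image of $\Delta$ in $\Delta_1\times\Delta_2$ is the whole fibre product over $\pi_1T$.

The map $f_i$ identifies $\Pi$ with a torsion-free subgroup of index $2$ in $\Delta_i$. Since each $R_i$ is non-empty, $\Delta$ maps onto $(\Delta_1/\Pi)\times(\Delta_2/\Pi)$. The corresponding connected four-sheeted cover of $T$ is $Z$. Thus $\pi_1Z$ is the preimage of $\Pi\times\Pi$ in $\Delta$, and its image is $K$. \hfill$\square$

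\medskip

In the next result $f$ is not assumed to be holomorphic. This matters because in \S7 we will have no control over the complex structure of $C$.

\begin{proposition}\label{prop:closed}
Let $M$ be a compact K\"ahler manifold, let $s=(s_1,s_2):M\to C\times C$ be holomorphic, and let $L=s_*(\pi_1M)$. If the closure $\overline L$ of $L$ in the profinite topology of $\Pi\times\Pi$ is a subgroup of finite index in $K$, then $L$ itself has finite index in $K$.
\end{proposition}

\noindent{\sl Proof.} The group $K$ projects onto each factor, so neither $s_i$ is constant.

We first replace $f$ with a holomorphic map. Suppose that $u,v\in H^1(C,\Q)$ satisfy $s_1^*u=s_2^*v$. The homomorphism $\Pi\times\Pi\to\Q$ given by $(\gamma,\delta)\mapsto u(\gamma)-v(\delta)$ vanishes on $L$. Its image is cyclic and torsion-free, so it vanishes on $\overline L$ and hence on $K$. This means that $u=v\in f^*H^1(T,\Q)$. Conversely, every such pair satisfies $s_1^*u=s_2^*v$, since $L\le K$. The kernel of
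\[s_1^*-s_2^*:H^1(C,\Q)\oplus H^1(C,\Q)\to H^1(M,\Q)\]
is a Hodge substructure, so $f^*H^1(T,\Q)$ is a Hodge substructure of $H^1(C,\Q)$. We can therefore make $T$ into an elliptic curve in such a way that $f_*:H_1(C,\Z)\to H_1(T,\Z)$ is induced by a homomorphism from the Jacobian of $C$. This gives a holomorphic double cover $f_2:C\to T$ homotopic to $f$.

The holomorphic map $f_2s_2-f_2s_1:M\to T$ is trivial on $\pi_1M$, so it lifts to $\mathbb{C}$ and is a constant $c$. Putting $f_1=f_2+c$, we have
\[f_1s_1=f_2s_2.\]

Suppose that $f_1$ and $f_2$ have a common branch point $e$. Let
\[\Lambda=\langle \alpha,\beta\mid[\alpha,\beta]^2=1\rangle\]
be the orbifold group of $T$ with one cone point of order $2$, at $e$. This is a cocompact Fuchsian group, so it is residually finite and not virtually abelian. Under $f_i$, a small loop around $f_i^{-1}(e)$ goes twice around $e$. Thus $f_i$ induces a homomorphism $\lambda_i:\Pi\to\Lambda$, whose image has index at most $2$. Every loop in $M$ can be moved off the proper analytic subset $(f_1s_1)^{-1}(e)$. Taking the base point outside this subset, we obtain
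\[L\le\{(\gamma,\delta)\mid\lambda_1(\gamma)=\lambda_2(\delta)\}.\]
The group on the right is closed, since $\Lambda$ is residually finite. It therefore contains $\overline L$, and hence a subgroup of finite index in $\ker f_*\times1$. It follows that $\lambda_1(\ker f_*)$ is finite. Then $\lambda_1(\Pi)$ is finitely generated and finite-by-abelian, so it is virtually abelian, a contradiction.

The branch sets are therefore disjoint, and $s$ is a non-constant holomorphic map to the curve $Z$ of Lemma~\ref{lem:fibre}. It cannot lift to an infinite cover of $Z$, which is a non-compact Riemann surface, so the image of $\pi_1M$ has finite index in $\pi_1Z$. By Lemma~\ref{lem:fibre}, $L$ has finite index in $K$. \hfill$\square$

\section{The first bundle}

From now on $k\ge4$ is a fixed even integer. Let $E$ be an elliptic curve, let $a\in E$ have order $2$, and let $D\subset E$ be a closed disc disjoint from $D+a$. Choose $k$ interior points of $D$, take a double cover of $E/\langle a\rangle$ branched at their images, and pull it back to $E$. This gives a double cover
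\[f:C\to E\]
of genus $k+1$, with $k$ branch points in $D$ and $k$ in $D+a$. Let $\iota$ be its covering involution, and let $t$ be an automorphism of $C$ lifting translation by $a$. We put $A=f^{-1}(D)$, so that $A\cap t(A)=\emptyset$, and we define $\Pi$ and $K$ as in \S3.

Let $U$ be the complement of the diagonal in $C\times C$. We recall the construction of Kodaira and Atiyah~\cite{Kod,Ati}. The graphs of the two projections $U\to C$ are disjoint divisors in $U\times C$. The mod~$2$ class of their sum vanishes on the fibre $C$. Its other K\"unneth components vanish after passing to a connected finite unramified cover $W$ of $U$, because $U$ is aspherical with good fundamental group. Hence there is a double cover
\[\mathcal{S}\to W\times C\]
branched along the two graphs. The projection $\mathcal{S}\to W$ is a holomorphic family of curves $S$ of genus
\[g=2k+2.\]
Its monodromy $\mu:\pi_1W\to\Mod(S)$ centralises the covering involution $\tau$ of $S\to C$.

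To obtain complete curves in $W$ we use, as in~\cite{GH}, the fibres of the map
\[d:C\times C\to E,\qquad d(x,y)=f(y)-f(x).\]
Every fibre except $d^{-1}(0)$ lies in $U$. The fibre $d^{-1}(a)$ is the union of the graphs of $t$ and $t\iota$, which cross transversally at $2k$ points. Let $N$ be a connected component of its preimage in $W$. This is a nodal curve, and each of its irreducible components $N_1,\ldots,N_r$ is an unramified cover of one of the two graphs. We choose a base point in $N$ over $(x_0,t(x_0))$, where $x_0\in A$ is not fixed by $\iota$, and define
\[G:=\text{the image of $\pi_1N$ in $\pi_1W$}.\]
This group is finitely generated. We write $[N]\in H_2(G,\Z)$ for the image of $[N_1]+\cdots+[N_r]$.

Let $V$ be the component containing $N$ of the preimage in $W$ of a small disc about $a$. It is a Lefschetz fibration over this disc, with $N$ as its only singular fibre, and it deformation retracts onto $N$. A smooth fibre $B_0$ of $V$ is therefore connected and homologous to $N$, and $\pi_1B_0$ maps onto $\pi_1V$, and hence onto $G$.

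\begin{lemma}\label{lem:G}
The group $G$ has the following properties:
\begin{enumerate}
\item its image in $\Pi\times\Pi$ is a subgroup of finite index in $K$;
\item there are subgroups $F_1\le\pi_1A$ and $F_2\le\pi_1t(A)$ of finite index such that the inclusion $A\times t(A)\subset U$ maps $F_1\times F_2$ into $G$.
\end{enumerate}
\end{lemma}

\noindent{\sl Proof.} (1) The curve $B_0$ is a finite unramified cover of $d^{-1}(a')$ for some $a'\ne a$ close to $a$. The maps $f+a'$ and $f$ have disjoint branch sets, so Lemma~\ref{lem:fibre} applies.

(2) The group $G$ is the intersection of $\pi_1W$ with the image of $\pi_1d^{-1}(a)$ in $\pi_1U$. It is therefore enough to show that the fundamental group of $d^{-1}(a)\cap(A\times t(A))$ maps onto that of $A\times t(A)$. If we use $t$ to identify $t(A)$ with $A$, this intersection becomes the union of the diagonal and the graph of $\iota$ in $A\times A$.

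Let $p_1,\ldots,p_k$ be the fixed points of $\iota$ in $A$. For suitable paths $\alpha_j$ from $p_1$ to $p_j$, the loops $c_j=\alpha_j\cdot(\iota\alpha_j)^{-1}$ generate $\pi_1(A,p_1)$. Travel from $(p_1,p_1)$ to $(p_j,p_j)$ along the diagonal path $(\alpha_j,\alpha_j)$. We can return within the graph of $\iota$, along the reverse of either $(\iota\alpha_j,\alpha_j)$ or $(\alpha_j,\iota\alpha_j)$. The resulting loops represent $(c_j,1)$ and $(1,c_j)$. \hfill$\square$

\medskip

Since $W$ is aspherical, each homomorphism $\rho:\Pi_h\to G$ is induced by a smooth map from a surface $B$ of genus $h$ to $W$. We let $S_\rho\to B$ denote the pull-back of $\mathcal{S}$, the bundle with monodromy $\mu\rho$.

\begin{lemma}\label{lem:sign}
If $[\rho]=2[N]$ then $S_\rho$ has signature $8km>0$, where $m$ is the degree of $N\to d^{-1}(a)$.
\end{lemma}

\noindent{\sl Proof.} The manifold $S_\rho$ is a double cover of $B\times C$, branched along the disjoint graphs of two maps $B\to C$ of degree $4m$. Each graph has self-intersection number $4m\chi(C)=-8km$. Since $B\times C$ has signature $0$, Hirzebruch's formula~\cite{Hir} gives the signature as $-\frac12(-8km-8km)$. \hfill$\square$

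\medskip

Let $B_1\to B_0$ be a double cover branched at two points. It is surjective on fundamental groups, so it induces an epimorphism
\[\theta:\pi_1B_1\to G\quad\text{with}\quad[\theta]=2[N].\]

\begin{proposition}\label{prop:first}
If $\rho$ is any stabilisation of $\theta$, then $S_\rho$ is isomorphic as a surface bundle to a Kodaira fibration.
\end{proposition}

\noindent{\sl Proof.} Define double covers $B_j\to B_0$ inductively: $B_{j+1}$ has two new branch points in a small disc over which $B_j$ is unramified, and agrees with $B_j$ outside this disc. Topologically, the two preimages of the disc are replaced with a tube. The induced epimorphisms $\theta_j:\pi_1B_j\to G$ therefore satisfy $\theta_{j+1}\sim\theta_j*(x)$ for some $x\in G$. By Lemma~\ref{lem:stable}(1), every stabilisation of $\theta=\theta_1$ is equivalent to some $\theta_j$.

The map $B_j\to W$ is holomorphic, so $S_{\theta_j}$ is a projective surface, finite over $B_j\times C$, with a holomorphic submersion onto $B_j$. Its signature is non-zero by Lemma~\ref{lem:sign}, so its fibres are not all isomorphic. \hfill$\square$

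\section{The second bundle}

By a theorem of Ol'shanskii~\cite{Ols}, also obtained by Rips (see~\cite{BL}), every non-elementary hyperbolic group has an infinite finitely presented quotient with no proper subgroups of finite index. Let $Q$ be such a quotient of the free product of $k$ groups of order $2$. Thus $Q$ is generated by elements $v_1,\ldots,v_k$ with $v_j^2=1$.

The orbifold group of $E$, with cone points of order $2$ at the branch points of $f$, is
\[\Delta=\langle\alpha,\beta,x_1,\ldots,x_{2k}\mid x_j^2=[\alpha,\beta]x_1\cdots x_{2k}=1\rangle,\]
where we may assume that $x_1,\ldots,x_k$ generate the orbifold group of $D$. We define $q:\Delta\to Q$ by
\[q(\alpha)=q(\beta)=1,\qquad q(x_j)=q(x_{2k+1-j})=v_j\quad(1\le j\le k).\]
The group $\pi_1(C,x_0)$ has index $2$ in $\Delta$, and $\pi_1(A,x_0)$ has index $2$ in $\langle x_1,\ldots,x_k\rangle$. Hence $q$ maps every subgroup of finite index in $\pi_1A$ onto $Q$. Now define
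\[\varphi:\pi_1\bigl(C\times C,(x_0,t(x_0))\bigr)\to Q\times Q,\qquad
\varphi(\gamma,\delta)=\bigl(q(\gamma),\,q(t_*^{-1}\delta)\bigr).\]
We use the same letter for the induced homomorphisms on $G$ and on the group $F_1\times F_2$ of Lemma~\ref{lem:G}. Then
\begin{equation}\label{eq:onto}
\varphi(F_1)=Q\times1,\qquad\varphi(F_2)=1\times Q,\qquad\varphi(G)=\varphi(K)=Q\times Q.
\end{equation}
Let $Q_0$ be the diagonal subgroup of $Q\times Q$. It has infinite index.

We call a subgroup {\sl dense\/} if it maps onto every finite quotient of the ambient group. The use of fibre products to obtain such subgroups goes back to Platonov and Tavgen'~\cite{PT}.

\begin{lemma}\label{lem:dense}
The group $G$ has a finitely generated dense subgroup $H_0$ with $\varphi(H_0)\le Q_0$.
\end{lemma}

\noindent{\sl Proof.} Let $P$ be the preimage of $Q_0$ in $F_1\times F_2$, and let $J_i$ be the kernel of $F_i\to Q$. Since $Q$ is finitely presented, $J_1$ is the normal closure in $F_1$ of a finite set. This set, together with finitely many elements of $P$ whose projections generate $F_1$ and $F_2$, generates $P$. Since $Q$ has no non-trivial finite quotients, $J_i$ is dense in $F_i$. As $P$ contains $J_1\times J_2$, it is dense in $F_1\times F_2$.

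Let $y_1,\ldots,y_n$ generate $G$. By~(\ref{eq:onto}) there are elements $u_i$ in the image of $F_1\times F_2$ with $\varphi(u_i)=\varphi(y_i)$. Let $H_0$ be generated by the image of $P$ and the elements $y_iu_i^{-1}$, so that $\varphi(H_0)\le Q_0$. In any finite quotient of $G$, the image of $H_0$ contains that of $F_1\times F_2$. It therefore contains the image of each $u_i$, and hence of each $y_i$. \hfill$\square$

\medskip

The reason for using the reducible fibre $d^{-1}(a)$ is that its homology class can be carried by a subgroup of the same kind.

\begin{lemma}\label{lem:class}
There is a homomorphism $\rho_0$ from a surface group to $G$ such that $[\rho_0]=2[N]$ and the image of $\varphi\rho_0$ lies in $Q_0$.
\end{lemma}

\noindent{\sl Proof.} A loop on the graph of $t$ has the form $(\gamma,t_*\gamma)$, and $\varphi$ sends it into $Q_0$. A loop on the graph of $t\iota$ has the form $(\gamma,t_*\iota_*\gamma)$, up to a change of base point. The outer automorphism $\iota_*$ of $\pi_1C$ is induced by conjugation by $x_1$ in $\Delta$, and $q$ is defined on all of $\Delta$. Hence $\varphi$ sends the fundamental group of this second graph into a conjugate of $Q_0$.

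It follows that for each $i$, any path in $N$ from the base point to $N_i$ gives a homomorphism $\pi_1N_i\to G$ whose composite with $\varphi$ lands in a conjugate of $Q_0$. Since $\varphi(G)=Q\times Q$, we can choose the path so that it lands in $Q_0$ itself. Now take the connected sum of two copies of each $N_i$, collapse it onto the wedge of these surfaces, and apply the chosen homomorphisms. \hfill$\square$

\medskip

Let $z_1,\ldots,z_l$ generate $H_0$, and define
\[\eta:=\rho_0*(z_1,\ldots,z_l).\]
Attaching handles does not change the homology class, so the last two lemmas give:

\begin{proposition}\label{prop:second}
The homomorphism $\eta$ and its image $H$ have the following properties:
\begin{enumerate}
\item $[\eta]=2[N]$;
\item $H$ is dense in $G$;
\item $\varphi(H)\le Q_0$. \hfill$\square$
\end{enumerate}
\end{proposition}

\section{The finite quotients}

For large $h$, let $\theta^{(h)}$ and $\eta^{(h)}$ be the stabilisations of $\theta$ and $\eta$ to genus $h$, and define
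\[X:=S_{\theta^{(h)}},\qquad Y:=S_{\eta^{(h)}}.\]
By Proposition~\ref{prop:first} we may regard $X$ as a Kodaira fibration. By Lemma~\ref{lem:sign}, $X$ and $Y$ have the same positive signature.

\begin{proposition}\label{prop:quotients}
If $h$ is sufficiently large, then $\varepsilon\theta^{(h)}\sim\varepsilon\eta^{(h)}$ for every epimorphism $\varepsilon$ from $G$ onto a finite group, and $\widehat{\pi_1X}\cong\widehat{\pi_1Y}$.
\end{proposition}

\noindent{\sl Proof.} Let $y_1,\ldots,y_n$ generate $G$, and put $\zeta=\eta*(y_1,\ldots,y_n)$. Then $\zeta$ and $\theta$ are epimorphisms onto $G$ with the same class $2[N]$. By Lemma~\ref{lem:stable}(2) there is an $h_0$ such that $\zeta^{(h)}\sim\theta^{(h)}$ for all $h\ge h_0$. This bound does not depend on $\varepsilon$.

For each $\varepsilon$, the homomorphism $\varepsilon\eta$ is onto, since $H$ is dense. Lemma~\ref{lem:stable}(1), applied in the finite group $\varepsilon(G)$, shows that $\varepsilon\zeta$ is equivalent to a stabilisation of $\varepsilon\eta$. Thus
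\[\varepsilon\eta^{(h)}\sim\varepsilon\zeta^{(h)}\sim\varepsilon\theta^{(h)}\]
for all $h\ge h_0$. The last assertion follows from Lemma~\ref{lem:completion}. \hfill$\square$

\section{Maps from K\"ahler manifolds}

Besides Proposition~\ref{prop:DM}, we need three classical results.
\begin{description}
\item[\rm(a)] The Siu--Beauville theorem (see~\cite[Ch.~2]{ABCKT} and~\cite[Ch.~2]{Py}). If $M$ is a compact K\"ahler manifold, then any epimorphism from $\pi_1M$ onto a surface group of genus at least $2$ factors through $p_*:\pi_1M\to\pi_1^{\rm orb}\Sigma$, for some holomorphic map $p$ with connected fibres from $M$ onto a compact hyperbolic orbifold curve $\Sigma$.
\item[\rm(b)] The rigidity theorem of Imayoshi and Shiga~\cite{IS}. If two non-constant holomorphic maps from the universal cover of a Riemann surface of finite type to $\T(S)$ are equivariant for the same homomorphism to $\Mod(S)$, then they are equal.
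\item[\rm(c)] The fixed locus of $\tau$ in $\T(S)$ is naturally biholomorphic to the Teichm\"uller space $\T(C,2)$ of $C$ with two marked points~\cite{MH}. The holomorphic forgetful map $\T(C,2)\to\T(C)$ is invariant under the point-pushing group $\pi_1U$. Its fibre over a marked curve $C'$ is the universal cover of the complement of the diagonal in $C'\times C'$, with $\pi_1U$ as the covering group~\cite{Ber}.
\end{description}

\begin{proposition}\label{prop:dominate}
Every continuous map from a compact K\"ahler manifold $M$ to $Y$ induces the zero map $H^4(Y,\R)\to H^4(M,\R)$.
\end{proposition}

\noindent{\sl Proof.} Suppose that some map $M\to Y$, with $M$ connected, does not. It cannot lift to an infinite cover of $Y$, so the image of $\pi_1M$ has finite index in $\pi_1Y$.

The conjugation action of $\pi_1Y$ on its normal subgroup $\pi_1S$ defines a homomorphism from $\pi_1Y$ to the mapping class group $\Mod(S,1)$ of $S$ with one marked point. The image of $\pi_1M$ in $\Mod(S,1)$ contains a subgroup of finite index in the point-pushing group $\pi_1S$. This subgroup contains a pseudo-Anosov element~\cite{Kra} and is not virtually cyclic, so it contains two independent ones. Proposition~\ref{prop:DM} gives an equivariant harmonic map $\widetilde M\to\T(S,1)$.

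The Euler class $e\in H^2(\Mod(S,1),\R)$ pulls back to the Euler class of the vertical tangent bundle of $Y$. By the signature theorem, the value of $e^2$ on $Y$ is three times the signature, which is non-zero. Hence $e^2$ has non-zero pull-back to $M$. Since $\Mod(S,1)$ acts properly on the contractible manifold $\T(S,1)$, the class $e^2$ is represented by an invariant $4$-form. The harmonic map therefore has rank at least $4$ somewhere. Replacing $M$ with its complex conjugate if necessary, we may assume that it is holomorphic.

Forgetting the marked point gives a holomorphic map $u:\widetilde M\to\T(S)$, equivariant for the composite
\[\pi_1M\longrightarrow\Pi_h\xrightarrow{\ \eta^{(h)}\ }G\xrightarrow{\ \mu\ }\Mod(S).\]
It is not constant, for otherwise $Y$ would have finite monodromy and hence zero signature. By~(a), the first arrow factors through a fibration $p:M\to\Sigma$. The monodromy is trivial on the smooth fibres of $p$, and $\T(S)$ is a bounded domain, so $u$ is constant along their lifts. Thus, over the set $\Sigma^\circ$ of regular values of $p$, the map $u$ comes from a non-constant equivariant holomorphic map on the universal cover of $\Sigma^\circ$. Since $\tau$ centralises the monodromy, $u$ and $\tau\circ u$ are equivariant for the same homomorphism. By~(b) they agree over $\Sigma^\circ$, and hence everywhere.

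By~(c) we may now regard $u$ as a map to $\T(C,2)$, equivariant for $\pi_1M\to G\le\pi_1U$. Its projection to $\T(C)$ descends to the compact manifold $M$, so it is constant, equal to some marked curve $C'$. Hence $u$ descends to a holomorphic map
\[s:M\to C'\times C'.\]
Using the marking to identify $C'$ topologically with $C$, we see that $L=s_*(\pi_1M)$ has finite index in the image of $H$ in $\Pi\times\Pi$.

Since $H$ is dense in $G$, the closure of its image contains the image of $G$. By Lemma~\ref{lem:G}(1), $\overline L$ is therefore a subgroup of finite index in $K$. Proposition~\ref{prop:closed}, applied to $C'$, shows that $L$ has finite index in $K$. This is impossible, because $\varphi(L)\le Q_0$ by Proposition~\ref{prop:second}, whereas $\varphi(K)=Q\times Q$. \hfill$\square$

\begin{corollary}\label{cor:retract}
No subgroup of finite index in $\pi_1Y$ is a retract of a K\"ahler group. In particular, no such subgroup is a K\"ahler group.
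\end{corollary}

\noindent{\sl Proof.} Suppose that $Y'$ is a connected finite cover of $Y$, that $M$ is a compact K\"ahler manifold, and that $\pi_1M$ retracts onto $\pi_1Y'$. As $Y'$ is aspherical, the retraction is induced by a map $c:M\to Y'$. Both of the maps
\[H^2(Y',\R)\to H^2(\pi_1M,\R)\to H^2(M,\R)\]
are injective. Let $\beta,\gamma\in H^2(Y',\R)$ be the pull-backs of the orientation classes of the base $B$ and of $C$. The map $Y'\to B\times C$ has non-zero degree, so $\beta^2=\gamma^2=0$ and $\beta\gamma\ne0$. In particular $c^*\beta$ and $c^*\gamma$ are linearly independent, and $n=\dim_{\mathbb{C}}M\ge2$.

The images of $\pi_1M$ in $\pi_1B$ and $\pi_1C$ have finite index. By~(a), each of $c^*\beta$ and $c^*\gamma$ is pulled back from a curve by a holomorphic map, so it has type $(1,1)$. If $\omega$ is a K\"ahler class, then by the Hodge index theorem the form $\int_M x\,y\,\omega^{n-2}$ on $H^{1,1}(M,\R)$ is non-degenerate with one positive direction. It therefore has no totally isotropic plane, so $c^*(\beta\gamma)\ne0$. This contradicts Proposition~\ref{prop:dominate}. \hfill$\square$

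\medskip

Finally, suppose that $h$ is large enough for Proposition~\ref{prop:quotients} to apply. Each connected finite cover of $Y$ then has the same first Betti number as some finite cover of $X$, and this number is even. A compact complex surface with even first Betti number is K\"ahler~\cite[Th.~IV.3.1]{BHPV}, so by Corollary~\ref{cor:retract} no compact complex surface is homotopy equivalent to such a cover. Collecting these results, and recalling that $g=2k+2$ with $k\ge4$ even, we obtain:

\begin{theorem}\label{thm:main}
Let $g\ge10$ with $g\equiv2$ mod~$(4)$. For every sufficiently large $h$ there are surface bundles $X$ and $Y$, with fibre genus $g$ and base genus $h$, such that
\begin{enumerate}
\item $X$ is a Kodaira fibration, and $Y$ has the same signature as $X$;
\item their monodromies become equivalent in every finite quotient of the mapping class group, and $\widehat{\pi_1X}\cong\widehat{\pi_1Y}$;
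\item every continuous map from a compact K\"ahler manifold to $Y$ is zero on $H^4(Y,\R)$;
\item no subgroup of finite index in $\pi_1Y$ is a retract of a K\"ahler group;
\item no finite cover of $Y$ is homotopy equivalent to a compact complex surface. \hfill$\square$
\end{enumerate}
\end{theorem}

The case $g=10$ gives Theorem~\ref{thm:special}. There are also examples in every complex dimension $n>2$. The products $X\times C^{n-2}$ and $Y\times C^{n-2}$ are closed aspherical symplectic manifolds whose fundamental groups are good and residually finite, with isomorphic completions. The first is projective, while by part~(4) the fundamental group of the second is not virtually K\"ahler.

Kodaira fibrations exist for every fibre genus $g\ge3$, and we do not know the least $g$ for which the conclusion of Theorem~\ref{thm:main} holds. Du, Hao and Zhu~\cite{DHZ} also ask whether a homomorphism between finitely presented residually finite groups, exactly one of them K\"ahler, can induce an isomorphism of completions. Our isomorphism is obtained by compactness rather than from a homomorphism, so these examples do not decide that question.

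\end{document}
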